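# Completeness of the Fundamental Transformations of Quadrilateral Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vectorial fundamental transformation of Doliwa, Santini and Mañas builds new quadrilateral lattices from a given one. We solve the converse problem, in which both lattices are prescribed. Any two regular lattices on a finite box, real or complex, are related by such a transformation, and a rank formula gives the least number of its components. Under an explicit general position assumption, this number is also the length of the shortest sequence of nonsingular fundamental transformations joining the lattices. We compute it exactly for generic complex pairs, for every box and every ambient dimension $M\ge3$, and we determine its maximum, over both fields, up to an error of 3. For $n\times n$ lattices in three-space the generic value is $(2-\sqrt2)n+O(1)$, while the maximum lies between $n$ and $n+3$.

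## 1. Introduction

Conjugate nets are the maps $x$ which satisfy equations of the form $\partial_i\partial_jx=a_{ij}\partial_ix+a_{ji}\partial_jx$, $i\ne j$. Their classical theory [1] is largely a theory of transformations, centred on the fundamental transformation of Jonas [2] and Eisenhart [3]. The discrete counterparts of these nets, the lattices with planar elementary quadrilaterals, were introduced by Sauer [4] in dimension two and by Doliwa and Santini [5] in every dimension.

Building on [6], Doliwa, Santini and Mañas [7] carried the theory of transformations over to these lattices; see also Konopelchenko and Schief [8]. They obtained the Combescure, radial, Lévy and Laplace transformations as special or limiting cases of the fundamental one. They also showed that superpositions of $K$ fundamental transformations are described by a single vectorial formula with $K$ components. Later work placed these results within multidimensional consistency [9], extended the theory to division rings [10] and Grassmannians [11], and related it to minors of matrices [12] and to dimers [13].

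These results construct transforms of a given lattice. They do not say which lattices can be reached, or in how many steps, and we know of no earlier answer to either question. We answer both on the box

$$B=\{m\in\mathbb Z^N:0\le m_i\le n_i\},\qquad n_1\ge\dots\ge n_N\ge1,\qquad d=n_1+\dots+n_N,\tag{1.1}$$

for lattices in $\mathbb P^M$ over $\mathbb K=\mathbb R$ or $\mathbb C$, with $N\ge2$ and $M\ge3$. Section 2 encodes a lattice by $2N$ flags in the solution space of its Laplace equations. This leads to three results.

i) In Section 3 we define a rank distance $\rho(x,x')\le d+1$. We prove that $x'$ is a $K$-component fundamental transform of $x$ **if and only if** $\rho(x,x')\le K$. In particular, the vectorial formula of [7] produces every regular lattice from every other one.

ii) In Section 4 we prove that generic complex pairs have distance exactly $K_0=d+1-r_0$, where $r_0$ is the largest integer $r\ge0$ such that

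$$r(r+M-1)\le\nu(r),\qquad \nu(r):=2\sum_{i=1}^N\sum_{k=1}^{n_i}\min(k,r).\tag{1.2}$$

Over $\mathbb R$, $K_0$ is the least distance which occurs on an open set of pairs.

iii) In Section 5 we prove, over both fields, that

$$\min(d,\ d-n_1+M-3)\le\max\rho\le\min(d+1,\ d-n_1+M).\tag{1.3}$$

Several of our tools have precedents. Passing to the whole solution space is dual to the lifting of a lattice to maximal dimension used in [14, 15]. For $N=2$, the description by flags resembles Darboux's formula for nets with a finite Laplace sequence [1]. The treatment of generic ranks through a differential is standard in matrix completion [16], and stratifying maps by rank, as in Lemma 4.1, is an idea from Schofield's theory of general representations [17]. Ottaviani and Thomas [18] study a related problem, on common projections of two point configurations in $\mathbb P^3$.

It remains to fix the terminology. We write $e_i$ for the unit vectors, $T_i$ for the shifts, and $\Delta_i=T_i-1$. For $p\le q$ in $B$, the sub-box with these corners is $[p,q]$. It is a *cell* of dimension $s$ if $q-p$ is a sum of $s$ distinct unit vectors.

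**Definition 1.1.** A map $x:B\to\mathbb P^M$ is a *regular quadrilateral lattice* if every cell of dimension $s\le3$ spans a subspace of dimension $s$, and no three vertices of an elementary quadrilateral are collinear.

All lattices below are regular. Fix a lift $\hat x:B\to\mathbb K^{M+1}$. On each elementary quadrilateral it satisfies a linear relation, unique up to a factor, whose four coefficients are nonzero. These relations are the *Laplace equations* of $x$. In an affine chart we use the lift $(1,\mathbf x)$.

**Definition 1.2** ([7], Section 7.2). Let $\boldsymbol\phi$ be a column of $K$ solutions of the Laplace equations of $\mathbf x:B\to\mathbb K^M$. Let $\mathbf x_{\mathcal C}:B\to\mathrm{Mat}_{M\times K}$ and $\Omega:B\to GL_K$ satisfy

$$\Delta_i\mathbf x_{\mathcal C}=(\Delta_i\mathbf x)\,\sigma_i,\qquad \Delta_i\Omega=(\Delta_i\boldsymbol\phi)\,\sigma_i\tag{1.4}$$

for some row vectors $\sigma_i$ attached to the edges. Then

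$$\mathbf x'=\mathbf x-\mathbf x_{\mathcal C}\,\Omega^{-1}\boldsymbol\phi\tag{1.5}$$

is a *$K$-component fundamental transform* of $\mathbf x$.

**Definition 1.3.** A *chain of length $K$* from $x$ to $x'$ is a regular lattice on $B\times\{0,\dots,K\}$ whose first layer is $x$ and whose last layer is $x'$.

The lines joining two consecutive layers of a chain form a congruence conjugate to both. A chain is therefore a sequence of $K$ fundamental transformations, in the geometric sense of [7], none of which degenerates anywhere. The singular limits of Lévy and Laplace type are not counted as steps.

## 2. Quadrilateral lattices and configurations of flags

In this Section we replace a lattice by linear data which are subject to open conditions only. The ordering of the sides in (1.1) plays no role here.

### 2.1 The flags of a lattice

Let $S=S(x)$ be the space of scalar solutions of the Laplace equations of $x$. The *cross* through $m\in B$ is the union of the $N$ coordinate lines through $m$; it has $d+1$ points. The following is a form of the initial value problem of [5].

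**Lemma 2.1.** *Arbitrary values on a cross extend uniquely to an element of $S$. In particular, $\dim S=d+1$.*

*Proof.* We define $\phi(p)$ by induction on $\sum_i|p_i-m_i|$. If $p_i\ne m_i$, let $p^i$ be the neighbour of $p$ one step closer to $m$ in direction $i$, and define $p^{ij}$, $p^{ijk}$ similarly. Every elementary quadrilateral has the form $(p,p^i,p^j,p^{ij})$, and its equation prescribes a value $\phi^{ij}$ for $\phi(p)$. This gives uniqueness.

For existence it suffices to show that $\phi^{ij}=\phi^{ik}$. The lifts of the vertices $p^{ijk},p^{ij},p^{ik},p^{jk}$ span those of the whole cube, so they are independent. Hence some linear form $\xi$ satisfies $\xi(\hat x)=\phi$ at these four points. By the equations already imposed, the same holds at $p^i,p^j,p^k$. Therefore $\phi^{ij}=\xi(\hat x(p))=\phi^{ik}$. $\square$

Put $E=(\mathbb K^{M+1})^*$.

**Definition 2.1.** A *configuration* is a vector space $R$ with a linear map $\iota:E\to R$ and $2N$ flags

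$$0=F_i^0\subset F_i^1\subset\dots\subset F_i^{n_i},\qquad 0=G_i^0\subset G_i^1\subset\dots\subset G_i^{n_i},$$

where upper indices are dimensions. We set

$$V[p,q]=\sum_{i=1}^N\big(F_i^{\,n_i-q_i}+G_i^{\,p_i}\big),\qquad V(m)=V[m,m].\tag{2.1}$$

The configuration is *regular* if $\dim R=d+1$ and

(a) $V(m)+V(m+e_i)=R$ for every edge;

(b) $\iota E+V[c]=R$ for every cell $c$ of dimension at most 3.

A lattice $x$ defines a configuration on $S$, with $\iota\xi=\xi(\hat x)$ and

$$F_i^j=\{\phi:\phi(m)=0\text{ for }m_i\le n_i-j\},\qquad G_i^j=\{\phi:\phi(m)=0\text{ for }m_i\ge j\}.$$

**Proposition 2.1.** *This configuration is regular. The sum (2.1) is direct and consists of the solutions vanishing on $[p,q]$.*

*Proof.* Describe solutions by their values on the cross through $p$. Uniqueness in the sub-box $m_i\le q_i$ shows that $F_i^{n_i-q_i}$ corresponds to the data supported at the $n_i-q_i$ points of the cross with $m_i>q_i$. Likewise, $G_i^{p_i}$ corresponds to the $p_i$ points with $m_i<p_i$. These sets are disjoint, and they exhaust the part of the cross outside $[p,q]$. This gives the dimensions of the flags and the second assertion.

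Condition (a) holds because neighbouring vertices are distinct, so that $V(m)$ and $V(m+e_i)$ are distinct hyperplanes. For a cell $c$ of dimension $s\le3$, both $S/V[c]$ and the image of $E$ in it have dimension $s+1$. This is (b). $\square$

### 2.2 Reconstruction of the lattice

**Proposition 2.2.** *Every regular configuration is isomorphic to the configuration of exactly one lattice. Its vertex $x(m)$ is the point annihilated by $\iota^{-1}V(m)$.*

*Proof.* The left side of (a) is a sum of $2N$ flag spaces whose dimensions add up to $d+1$, so it is direct. Hence all the sums (2.1) are direct, each $V(m)$ is a hyperplane, and

$$V(m)\cap V(m+e_i)=V[m,m+e_i].\tag{2.2}$$

Choose $\lambda(m)\in R^*$ with kernel $V(m)$.

Let $m$ be a vertex of a cell $c$. By (2.2), intersecting $V(m)$ with the hyperplane of a neighbour shrinks one summand of $V(m)$, and different directions affect different summands. Using all the neighbours of $m$ in $c$ we obtain $V[c]$. So the forms $\lambda$ at $m$ and at these neighbours are a basis of $V[c]^\perp$.

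By (b), $\iota^*$ is injective on $V[c]^\perp$ when $\dim c\le3$. Thus $\hat x=\iota^*\lambda$ defines a regular lattice, and $\lambda$ satisfies its Laplace equations.

The map $u\mapsto\lambda(\cdot)(u)$ sends $R$ to $S(x)$ and respects the flags and $\iota$. If $u$ is in its kernel, then $u\in V[0,0]$, and (2.2) shows that $u\in V[0,q]$ implies $u\in V[0,q+e_i]$. Hence $u\in V[B]=0$. Comparing dimensions, the map is an isomorphism of configurations. Finally, the stated formula for $x(m)$ holds for the configuration of any lattice, which gives uniqueness. $\square$

Choose a basis of $R$ and a basis adapted to each flag. List the $2d$ flag vectors as columns, followed by the images under $\iota$ of the standard basis of $E$. We call the result a *matrix* of the configuration. For a lattice it is a $(d+1)\times D$ matrix $\Phi$ of rank $d+1$, where $D=2d+M+1$.

Let $\mathcal B$ be the group of block diagonal matrices $\mathrm{diag}(b_1,\dots,b_{2N},I_{M+1})$, with one invertible upper triangular block for each flag. The matrix of a lattice is determined up to $\Phi\mapsto g\Phi b$, with $g\in GL_{d+1}$ and $b\in\mathcal B$.

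*Remark.* Conditions (a) and (b) define a nonempty Zariski open set of matrices. We use it as the parameter space of lattices, and the word *generic* refers to it. The map $\Phi\mapsto x$ is open, because its fibres are orbits and Lemma 2.1 provides continuous local sections.

## 3. Fundamental transformations between two given lattices

We now compare two lattices $x$ and $x'$ on the same box. Objects attached to $x'$ carry a prime.

### 3.1 The distance

**Definition 3.1.** The *distance* between $x$ and $x'$ is

$$\rho(x,x')=\min_{b\in\mathcal B}\ \operatorname{rank}\begin{pmatrix}\Phi\\ \Phi'b\end{pmatrix}-(d+1).\tag{3.1}$$

This is the distance between two $\mathcal B$-orbits of row spaces, for the invariant metric $\dim(U+U')-(d+1)$ on the Grassmannian. Together with Proposition 2.2, this shows that $\rho$ is a metric on lattices. Clearly $\rho\le d+1$.

**Definition 3.2.** A *link of order $K$* is a configuration $(R,\tilde\iota)$ of dimension $d+1+K$ with linear maps $\pi:R\to S$ and $\pi':R\to S'$. Both maps must send each flag isomorphically onto the corresponding flag, and $\pi\tilde\iota=\iota$, $\pi'\tilde\iota=\iota'$.

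**Lemma 3.1.** *A link of order $K$ exists if and only if $\rho(x,x')\le K$.*

*Proof.* If $\Psi$ is a matrix of a link, then $\pi\Psi$ and $\pi'\Psi$ are matrices of $x$ and $x'$, and together they have rank at most $d+1+K$. Conversely, a matrix in (3.1) of rank at most $d+1+K$ factors as $\binom{\pi}{\pi'}\Psi$, where $\Psi$ has $d+1+K$ rows. The columns of $\Psi$ define a link. $\square$

In a link, $\pi$ and $\pi'$ are onto by (a). So

$$A=\ker\pi,\qquad A'=\ker\pi'$$

have dimension $K$. We denote the spaces (2.1) of the link by $\tilde V$. Since the corresponding sums in $S$ are direct, $\pi$ maps $\tilde V[c]$ isomorphically onto $V[c]$, and $\tilde V(m)+\tilde V(m+e_i)$ isomorphically onto $S$. The same holds for $\pi'$.

### 3.2 The image of the vectorial transformation

As $B$ is finite, the two lattices lie in a common affine chart. We fix any such chart.

**Theorem 3.1.** *The lattice $\mathbf x'$ is a $K$-component fundamental transform of $\mathbf x$ if and only if $\rho(x,x')\le K$. In particular, this is always so for $K=d+1$.*

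*Proof.* i) Suppose that (1.5) holds. On each elementary quadrilateral, any $\phi\in S$ agrees with an affine function of $\mathbf x$. By (1.4), the system

$$\Delta_i\gamma=(\Delta_i\phi)\,\sigma_i\tag{3.2}$$

for a row vector $\gamma$ is therefore compatible. The pairs $u=(\phi,\gamma)$ form a space $R$ of dimension $d+1+K$. Put

$$\pi u=\phi,\qquad \pi'u=\phi-\gamma\,\Omega^{-1}\boldsymbol\phi .$$

For an affine function $\xi=\xi_0+\xi_1(\cdot)$ put $\tilde\iota\xi=(\xi_0+\xi_1\mathbf x,\ \xi_1\mathbf x_{\mathcal C})$. Then $\pi\tilde\iota=\iota$ and $\pi'\tilde\iota=\iota'$. The rows of $(\boldsymbol\phi,\Omega)$ span a $K$-dimensional subspace $A'\subset\ker\pi'$, whose nonzero elements vanish at no point of $B$.

The restrictions of the elements of $R$ to one quadrilateral form a space of dimension at most $K+3$. Hence the restrictions of the functions $\pi'u$ form a space of dimension at most 3. This space contains the three-dimensional space of affine functions of $\mathbf x'$, so the two coincide. Thus $\pi'R\subset S'$.

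Next we show that $\ker\pi'=A'$. Put $t=\Omega^{-1}\boldsymbol\phi$ and $h_i=1-\sigma_iT_it$. From $\boldsymbol\phi=\Omega t$ we get $\Delta_it=h_i\Omega^{-1}\Delta_i\boldsymbol\phi$, and then

$$\Delta_i(\pi'u)=h_i\big(\Delta_i\phi-\gamma\,\Omega^{-1}\Delta_i\boldsymbol\phi\big).\tag{3.3}$$

Since $\Delta_i\mathbf x'\ne0$, no $h_i$ vanishes. Let $\pi'u=0$. Subtracting an element of $A'$, we may assume that $\gamma(0)=0$, and then $\phi(0)=0$ too. By (3.3) and (3.2), $u(m)=0$ implies $u(m+e_i)=0$. So $u=0$.

Finally, lift each $\phi\in F_i^{n_i}$ to $R$ by requiring $\gamma(0)=0$. If $\phi\in F_i^j$, then $\gamma$ also vanishes for $m_i\le n_i-j$, so $\pi'(\phi,\gamma)\in F_i'^{\,j}$. The lifted flag meets $A'$ only in zero, so $\pi'$ maps it isomorphically onto the flag of $x'$. The flags $G_i$ are lifted in the same way, with $\gamma$ vanishing at the opposite corner. We have obtained a link of order $K$.

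ii) Conversely, take a link of order $K$. Let $o\in R$ be the image under $\tilde\iota$ of the constant function 1. For every $m$,

$$R=\tilde V(m)\oplus\mathbb Ko\oplus A=\tilde V(m)\oplus\mathbb Ko\oplus A'.\tag{3.4}$$

For $u\in R$ put $\phi_u=\pi u$, and define $\gamma_u(m)\in A$ by

$$u\equiv\phi_u(m)\,o+\gamma_u(m)\pmod{\tilde V(m)}.$$

The vector $(\Delta_i\phi_u)o+\Delta_i\gamma_u$ lies in $\tilde V(m)+\tilde V(m+e_i)$. This space is a complement of $A$, so it meets $\mathbb Ko\oplus A$ in a line spanned by $o+\sigma_i$, for some $\sigma_i\in A$ independent of $u$. After identifying $A$ with the space of rows, every pair $(\phi_u,\gamma_u)$ satisfies (3.2).

Let the rows of $(\boldsymbol\phi,\Omega)$ be the pairs attached to a basis of $A'$. Let the rows of $(\mathbf x,\mathbf x_{\mathcal C})$ be the pairs attached to the images under $\tilde\iota$ of the affine coordinates. Then (1.4) holds, and $\Omega(m)$ is invertible by (3.4).

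Given $u$ and $m$, let $a'\in A'$ have the coordinates $\gamma_u(m)\Omega(m)^{-1}$. Then

$$u-a'\equiv\big(\phi_u-\gamma_u\Omega^{-1}\boldsymbol\phi\big)(m)\ o\pmod{\tilde V(m)}.$$

Applying $\pi'$ and evaluating at $m$ gives $\pi'u=\phi_u-\gamma_u\Omega^{-1}\boldsymbol\phi$. For the affine coordinates this is (1.5). $\square$

### 3.3 Decomposition into nonsingular steps

The factorization of a vectorial transformation in [7] assumes that the intermediate potentials are invertible. We replace this assumption by a condition on the two given lattices alone.

**Definition 3.3.** Two lattices are *separated* if corresponding vertices, corresponding edge lines and corresponding face planes are always distinct.

Separated pairs form a nonempty Zariski open set.

**Theorem 3.2.** *i) If a chain of length $K$ joins $x$ to $x'$, then $K\ge\rho(x,x')$.*

*ii) Separated lattices are joined by chains of every length $K\ge\rho(x,x')$.*

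*Proof.* i) Let $R$ be the solution space of the chain, with its flags in the first $N$ directions. Let $\pi,\pi'$ be the restrictions to the two end layers. They send flags into flags. Their kernels are $F_{N+1}^K$ and $G_{N+1}^K$, which meet each $F_i^{n_i}$ and $G_i^{n_i}$, $i\le N$, only in zero, by Proposition 2.1. So $R$ is a link of order $K$.

ii) Here $K\ge1$, because $x\neq x'$. Take a link of order $K$ and complete flags $A^j$ in $A$ and $A'^j$ in $A'$. Setting $F_{N+1}^j=A^j$ and $G_{N+1}^j=A'^j$ makes $R$ a configuration for the box $B\times\{0,\dots,K\}$.

If this configuration is regular, Proposition 2.2 gives a lattice on that box. Its hyperplane at $(m,0)$ is $\tilde V(m)+A=\pi^{-1}V(m)$, so its first layer is $x$. Likewise its last layer is $x'$.

Regularity consists of finitely many conditions $U+A^s+A'^t=R$, of four kinds:

| | Condition and cell | $U$ | $(s,t)$ |
|---|---|---|---|
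| 1 | (a), $[m,m+e_i]\times\{k\}$ | $\tilde V(m)+\tilde V(m+e_i)$ | $(K-k,\ k)$ |
| 2 | (b), $c\times\{k\}$, $\dim c\le3$ | $\tilde\iota E+\tilde V[c]$ | $(K-k,\ k)$ |
| 3 | (b), $c\times[k,k+1]$, $\dim c\le2$ | $\tilde\iota E+\tilde V[c]$ | $(K-k-1,\ k)$ |
| 4 | (a), $\{m\}\times[k,k+1]$ | $\tilde V(m)$ | $(K-k,\ k+1)$ |

Each condition is Zariski open in the bases of $A$ and $A'$ which define the flags. It is thus enough to satisfy each one separately.

In cases 1–3, the regularity of $x$ and $x'$ gives $U+A=U+A'=R$, so $\operatorname{codim}U\le K$. Whenever $\operatorname{codim}U\le s+t$, we can form a basis of $R/U$ from at most $t$ vectors of $A'$ and at most $s$ vectors of $A$. This settles cases 1 and 2.

In case 3, separation provides $\xi\in E$ which vanishes on $x(c)$ but not on $x'(c)$. Choose $v\in\tilde V[c]$ with $\pi v=\iota\xi$. Then $\tilde\iota\xi-v$ lies in $U\cap A$. It is nonzero, because $\iota'\xi\notin V'[c]$. Hence $\operatorname{codim}U\le K-1=s+t$.

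In case 4, $U$ has codimension $K+1$. The spaces $U+A=\pi^{-1}V(m)$ and $U+A'=\pi'^{-1}V'(m)$ are hyperplanes, and they are distinct because $x(m)\ne x'(m)$. Choose a flag in $A'$ with $A'^1\not\subset U+A$. Then $A$ maps onto $R/(U+A'^{k+1})$, which has dimension $K-k$. So does a suitable $A^{K-k}$. $\square$

**Corollary 3.1.** *Any two lattices on $B$ are joined by a chain of length at most $\rho(x,x')+2$.*

*Proof.* Let $g$ be the collineation $v\mapsto v+\xi(v)w$, with generic $\xi\in E$ and $w\in\mathbb K^{M+1}$. It moves each vertex of $x$ off any prescribed finite set of proper subspaces. So $gx$ is separated from both $x$ and $x'$. Passing from $x$ to $gx$ keeps the flags and changes $\iota$ by a map of rank one. Hence $\rho(x,gx)\le1$ and $\rho(gx,x')\le\rho(x,x')+1$. Concatenate the two chains given by Theorem 3.2. $\square$

The criterion extends to complex lattices on the whole of $\mathbb Z^N$.

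**Corollary 3.2.** *Two separated complex lattices on $\mathbb Z^N$ are joined by a chain of length $K$ if and only if their restrictions to every finite box have distance at most $K$.*

*Proof.* Necessity is Theorem 3.2 i). For sufficiency, write the conditions on a chain as polynomial equations in countably many unknowns. The requirement that certain minors $\mu_j$ do not all vanish becomes $\sum y_j\mu_j=1$, with new unknowns $y_j$. By Theorem 3.2 ii), every finite subsystem is solvable, so the equations generate a proper ideal. Every proper ideal of a polynomial ring over $\mathbb C$ in countably many variables has a zero [19]. $\square$

## 4. How many transformations does a generic pair need?

The rank condition $\rho\le K$ has codimension $(d+1-K)(d+M-K)$ for a fixed $b$, while $\mathcal B$ has dimension $\sum n_i(n_i+1)$. We show that comparing these numbers gives the exact answer, once the ineffective parameters of $\mathcal B$ are discarded as in (1.2).

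### 4.1 A spanning property

Let $\mathfrak b$ be the Lie algebra of $\mathcal B$. For complex matrices $P$ of size $r\times D$ and $Q$ of size $D\times\ell$, consider

$$\Lambda:\mathfrak b\to\mathrm{Mat}_{r\times\ell},\qquad\Lambda(\beta)=P\beta Q .$$

For a flag of length $n$, let $p_1,\dots,p_n$ be the corresponding columns of $P$ and $q_1,\dots,q_n$ the corresponding rows of $Q$. This flag contributes to the image of $\Lambda$ the matrices $p_kq_j$ with $k\le j$. For fixed $j$ they span at most $\min(j,r)$ dimensions. Hence

$$\operatorname{rank}\Lambda\le\nu(r).\tag{4.1}$$

**Lemma 4.1.** *If $1\le r\le\ell$ and $r\ell\le\nu(r)$, there are $P$ and $Q$ such that $\Lambda$ is onto and $PQ=0$.*

*Proof.* i) We first show that

$$f(t):=\nu(t)-t(r+\ell-t)\ge0\qquad\text{for }0\le t\le r.\tag{4.2}$$

The increments of $f$ are

$$\delta(t)=f(t)-f(t-1)=2\sum_i\max(n_i-t+1,\,0)-(r+\ell-2t+1).$$

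For $t\le n_1$ we have $\delta(t+1)-\delta(t)=2-2\,\#\{i:n_i\ge t\}\le0$. For $n_1<t\le r$ we have $\delta(t)<0$. So on $[1,r]$ the increments stay negative once they become negative. Since $f(0)=0$ and $f(r)\ge0$, (4.2) follows.

ii) Next we show that $\Lambda$ is onto for generic $P$ and $Q$. It fails to be onto exactly when some nonzero $\ell\times r$ matrix $X$ satisfies, for every flag,

$$q_jXp_k=0\qquad(k\le j).\tag{4.3}$$

Fix $X$ of rank $t$ and one flag of length $n$. Stratify the solutions of (4.3) by the numbers $a_k=\dim\langle Xp_1,\dots,Xp_k\rangle$, and choose $p_1,q_1,p_2,q_2,\dots$ in turn.

The row $q_k$ is subject to $a_k$ independent linear conditions. If $a_k=a_{k-1}$, the column $p_k$ is subject to $t-a_k$ more. A stratum with $a_n=a\le t$ therefore has codimension

$$(1+2+\dots+a)+(n-a)t\ \ge\ \sum_{k=1}^n\min(k,t).$$

Summing over the $2N$ flags, the pairs $(P,Q)$ which satisfy (4.3) for this $X$ have codimension at least $\nu(t)$. Matrices $X$ of rank $t$, taken up to a factor, depend on $t(r+\ell-t)-1$ parameters. By (4.2), this is less than $\nu(t)$. So a generic pair $(P,Q)$ admits no such $X$, for any $t$.

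iii) Fix a pair for which $\Lambda$ is onto. The set $\{\beta:\operatorname{rank}\Lambda(\beta)\le1\}$ is irreducible, being the product of $\ker\Lambda$ and the variety of matrices of rank at most one. It also spans $\mathfrak b$. Hence it is not contained in the union of the hyperplanes on which a diagonal entry of a triangular block vanishes.

Choose $\beta$ in this set with all $2N$ blocks invertible, and multiply the corresponding blocks of $P$ by them on the right. The image of $\Lambda$ does not change. The contribution of the first $2d$ columns of $P$ to the product $PQ$ now has rank at most one. The last $M+1$ columns of $P$ and rows of $Q$ do not enter $\Lambda$, so we can choose them to make $PQ=0$. $\square$

### 4.2 The generic distance

Recall that $K_0=d+1-r_0$, with $r_0$ defined by (1.2). Since $\nu(r)\le d(d+1)$, we have $1\le K_0\le d+1$.

**Theorem 4.1.** *i) Over $\mathbb R$ and $\mathbb C$, the pairs with $\rho<K_0$ lie in a proper algebraic subset.*

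*ii) Over $\mathbb C$, a generic pair has $\rho=K_0$, and its shortest chain has length $K_0$.*

*iii) Over $\mathbb R$, the same holds on a nonempty open set of pairs.*

*Proof.* Let $0\le K\le d$, $r=d+1-K$ and $\ell=r+M-1$. Let $\mathcal D_K$ be the variety of complex pairs $(\Phi,\Phi')$ for which $\binom{\Phi}{\Phi'}$ has rank $d+1+K$. It is smooth and irreducible, and its closure contains the pairs of smaller rank. Consider

$$\mu_K:\mathcal D_K\times\mathcal B\to\big(\mathrm{Mat}_{(d+1)\times D}\big)^2,\qquad(\Phi,\Phi',b)\mapsto(\Phi,\Phi'b^{-1}).$$

Every pair with $\rho\le K$ lies in the closure of the image. Every regular pair in the image has complex distance at most $K$.

By equivariance it suffices to compute the differential at $b=1$. Let the $r$ rows of $(\zeta,-\zeta')$ span the left kernel of $\binom{\Phi}{\Phi'}$, and let the $\ell$ columns of $Q$ span its kernel. The tangent space to $\mathcal D_K$ is the kernel of the surjection

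$$(\dot\Phi,\dot\Phi')\mapsto(\zeta\dot\Phi-\zeta'\dot\Phi')\,Q\in\mathrm{Mat}_{r\times\ell}.$$

This surjection sends the variation $(0,-\Phi'\beta)$ to $P\beta Q$, where $P=\zeta'\Phi'$. So $d\mu_K$ is onto if and only if $\Lambda$ is onto.

If $K<K_0$, then $r\ell>\nu(r)$. By (4.1) the differential is nowhere onto, so $\mu_K$ is not dominant. This proves i).

If $K_0=d+1$, then ii) and iii) follow from i), the bound $\rho\le d+1$ and Theorem 3.2. Otherwise put $K=K_0$ and take $P,Q$ from Lemma 4.1. They have ranks $r$ and $\ell$, because $\Lambda$ is onto. The rows annihilating $Q$ form a space of dimension $D-\ell=r+2K$, which contains the rows of $P$. Complete the latter to a basis by two blocks $Y,Y'$ of $K$ rows each, and set

$$\Phi=\binom PY,\qquad\Phi'=\binom P{Y'}.$$

This pair lies in $\mathcal D_K$, and $d\mu_K$ is onto there. Thus $\mu_K$ is dominant, and by Chevalley's theorem its image contains a nonempty Zariski open set.

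The real points of $\mathcal D_K$ are Zariski dense in it, so $d\mu_K$ is also onto at some real point. The image of the real points therefore contains a nonempty open set of real pairs.

In both cases, remove the pairs which are not regular, are not separated, or lie in the algebraic subset of i). The remaining pairs have $\rho=K_0$, and Theorem 3.2 applies to them. $\square$

**Corollary 4.1.** *For lattices in three-space,*

$$K_0=d+2-\left\lfloor\sqrt{1+\textstyle\sum_in_i(n_i+1)}\right\rfloor .$$

*In particular, $K_0=2n+2-\big\lfloor\sqrt{n^2+(n+1)^2}\big\rfloor$ on the $n\times n$ square.*

*Proof.* We have $\nu(r)\le\sum n_i(n_i+1)$, with equality for $r\ge n_1$. Moreover $r=n_1-1$ satisfies (1.2), because $\nu(n_1-1)\ge n_1(n_1+1)-2\ge n_1^2-1$. Hence $r_0$ is the largest $r$ with $r(r+2)\le\sum n_i(n_i+1)$. $\square$

For fixed $N$ and $M$, formula (1.2) gives $K_0=(N-\sqrt N)\,n+O(1)$ on a cube of side $n$. At the other extreme, $K_0=d+1$ exactly when $M>2d$. So the bound in Theorem 3.1 is attained.

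*Remark.* In real matrix completion several ranks can occur on open sets [16]. We do not decide whether real distances greater than $K_0$ occur on open sets of pairs. The next Section bounds them.

## 5. The most distant pairs of lattices

Since $\mathcal B$ is not compact, special pairs may be farther apart than generic ones. In this Section we prove the two inequalities (1.3), over either field.

### 5.1 A bound for all pairs

**Theorem 5.1.** *Every pair of lattices satisfies $\rho(x,x')\le d-n_1+M$.*

*Proof.* Choosing $b\in\mathcal B$ amounts to choosing an isomorphism of each flag of $x$ onto the corresponding flag of $x'$. The rank in (3.1) is the dimension of the sum, in $S\oplus S'$, of the $2N$ graphs and of $(\iota,\iota')E$.

Put $F=\bigoplus_{i\ge2}F_i^{n_i}$ and $G=\bigoplus_{i\ge2}G_i^{n_i}$. Let $b_F:F\to F'$ and $b_G:G\to G'$ be direct sums of flag isomorphisms. Let $R_0$ be the sum of their graphs and of $(\iota,\iota')E$, so that

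$$\dim R_0\le2(d-n_1)+M+1.$$

For a sub-box $C$ write $\mathbf V[C]=V[C]\oplus V'[C]$. Let $L_k=\{m\in B:m_1=k\}$ and $C_k=L_k\cup L_{k+1}$.

i) We claim that, for generic $b_F,b_G$ and all $0\le k<n_1$, the space $U_k=R_0+\mathbf V[C_k]$ satisfies

$$\operatorname{codim}U_k\le1,\qquad U_k+\mathbf V[L_k]=U_k+\mathbf V[L_{k+1}]=S\oplus S'.\tag{5.1}$$

These conditions are Zariski open, so we may treat one $k$ at a time. The vectors $(tg,b_Gg)$, $g\in G$, form the graph of $t^{-1}b_G$ for $t\ne0$, and form $0\oplus G'$ for $t=0$. It is therefore enough to prove (5.1) for one $b_F$, with the graph of $b_G$ replaced by $0\oplus G'$.

Consider the edges $a=[ke_1,(k+1)e_1]$ and $z=a+(0,n_2,\dots,n_N)$. By (2.1),

$$V[a]=F\oplus V[C_k],\qquad V'[z]=G'\oplus V'[C_k].$$

By (b), $U_k$ projects onto $S$. It also contains $0\oplus V'[z]$, and $V'[z]$ has codimension 2 in $S'$.

Choose $\xi\in E$ vanishing on $x(a)$ but not at $x(ke_1+e_2)$. Then $\iota\xi\equiv f$ modulo $V[C_k]$, with $0\ne f\in F$. Consequently

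$$(0,\psi)\in U_k,\qquad\psi=\iota'\xi-b_Ff.$$

Suppose that $\psi$ is nonzero at both ends of $z$. Then $\operatorname{codim}U_k\le1$. If $m$ is the end of $z$ in the layer $L=L_k$ or $L_{k+1}$, then $U_k+\mathbf V[L]$ contains $0\oplus V'(m)$ and $(0,\psi)$, and hence all of $0\oplus S'$. So (5.1) holds.

To arrange this, pick $i\ge2$ such that the component $f_i\in F_i^{n_i}$ of $f$ is nonzero. Take a form $\lambda$ on $F_i^{n_i}$ with $\lambda(f_i)=1$, and a generator $\theta$ of $F_i'^{\,1}$. By (a), $\theta$ is nonzero at every point with $m_i=n_i$, in particular at both ends of $z$. Adding $s\,\theta\otimes\lambda$ to the $i$-th block of $b_F$ respects the flags and replaces $\psi$ by $\psi-s\theta$. For all but finitely many $s$, the new $b_F$ is invertible and the new $\psi$ is nonzero at both ends. This proves the claim.

ii) Fix $b_F,b_G$ satisfying (5.1). The quotient $(\mathbf V[L_k]+\mathbf V[L_{k+1}])/\mathbf V[C_k]$ is the direct sum of four lines, namely

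$$F_1^{n_1-k}/F_1^{n_1-k-1},\qquad G_1^{k+1}/G_1^k$$

and their primed analogues. By (5.1), $U_k$ is either the whole space or the kernel of a form which is nonzero on at least two of these lines. In both cases $U_k$ contains a vector of $\mathbf V[L_k]+\mathbf V[L_{k+1}]$ with four nonzero components. Correcting it by an element of $\mathbf V[C_k]$, we obtain

$$u_k+v_k\in R_0,\qquad u_k\in F_1^{n_1-k}\oplus F_1'^{\,n_1-k},\qquad v_k\in G_1^{k+1}\oplus G_1'^{\,k+1},$$

where no component of $u_k$ or $v_k$ lies in the preceding space of its flag.

The vectors $u_k$ therefore span the graph of a flag isomorphism $F_1^{n_1}\to F_1'^{\,n_1}$, and the $v_k$ do the same for $G_1$. All $2N$ graphs and $(\iota,\iota')E$ lie in $R_0+\langle u_0,\dots,u_{n_1-1}\rangle$. This space has dimension at most

$$2(d-n_1)+M+1+n_1=(d+1)+(d-n_1+M).\qquad\square$$

### 5.2 Sharpness of the bound

**Theorem 5.2.** *For every box and every $M\ge3$, some pair of lattices satisfies $\rho(x,x')\ge\min(d,\ d-n_1+M-3)$.*

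*Proof.* For $1\le k\le n_i$, let $\theta_{i,k}$ be the indicator function of $\{m_i\ge k\}$. Take the translation lattice $\mathbf x=\sum\theta_{i,k}\,\mathbf a_{i,k}$, with generic vectors $\mathbf a_{i,k}\in\mathbb K^3\subset\mathbb K^M$. Its Laplace equations are $\Delta_i\Delta_j\phi=0$. The functions $1$ and $\theta_{i,k}$ form a basis of $S$, and

$$F_i^j=\langle\theta_{i,k}:k>n_i-j\rangle,\qquad G_i^j=\langle1-\theta_{i,k}:k\le j\rangle .$$

Write $E=E_1\oplus E_0$, where $E_1$ is spanned by 1 and the first three coordinates, and $E_0$ by the other $M-3$ coordinates. Then $\iota E_0=0$.

Define a second configuration on the same space by

$$F_i'^{\,j}=F_i^j,\qquad G_i'^{\,j}=\langle1-\theta_{i,k}+\varepsilon\,\theta_{i+1,k}:k\le j\rangle,$$

where undefined functions $\theta_{i+1,k}$ are zero. Let $\iota'=\iota$ on $E_1$, and let $\iota'$ map $E_0$ into $F_1^{n_1}$ with rank $s=\min(M-3,n_1)$. Conditions (a) and (b) hold for $\varepsilon=0$, since $\iota'E\supset\iota E$. They therefore hold for small $\varepsilon\ne0$, and Proposition 2.2 gives a lattice $x'$.

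Take a link of order $K$, and let $Z$ be the cokernel of $(\pi,\pi'):R\to S\oplus S'$. Then $\dim Z\ge d+1-K$. The maps $\zeta\phi=[(\phi,0)]$ and $\zeta'\phi'=-[(0,\phi')]$ are onto $Z$ and satisfy $\zeta\pi=\zeta'\pi'$. So corresponding flags have the same images in $Z$, and $\zeta\iota=\zeta'\iota'$.

Put $w=\zeta1=\zeta'1$ and $Z_i=\zeta F_i^{n_i}=\zeta'F_i'^{\,n_i}$. Then

$$\zeta'G_i'^{\,n_i}=\zeta G_i^{n_i}\subset Z_i+\mathbb Kw .$$

As $\varepsilon\ne0$ and $n_{i+1}\le n_i$, this gives $Z_{i+1}\subset Z_i+\mathbb Kw$. It follows that $Z=Z_1+\mathbb Kw$. Moreover $\zeta'\iota'E_0=\zeta\iota E_0=0$, so $\dim Z_1\le n_1-s$. Hence $d+1-K\le n_1-s+1$, that is, $K\ge d-n_1+s$. $\square$

Theorems 5.1 and 5.2, together with $\rho\le d+1$, prove (1.3). On a cube of side $n$, with $N$ and $M$ fixed, the largest distance is thus $(N-1)n+O(1)$, against the generic complex value $(N-\sqrt N)n+O(1)$. By Theorem 3.2 and Corollary 3.1, the same two estimates hold for the lengths of shortest chains.

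## References

[1] G. Darboux, *Leçons sur la théorie générale des surfaces*, vol. II, Gauthier-Villars, Paris, 1889.

[2] H. Jonas, Über die Transformation der konjugierten Systeme und über den gemeinsamen Ursprung der Bianchischen Permutabilitätstheoreme, *Sitzungsber. Berl. Math. Ges.* 14 (1915) 96–118.

[3] L. P. Eisenhart, *Transformations of Surfaces*, Princeton University Press, 1923.

[4] R. Sauer, *Differenzengeometrie*, Springer, Berlin, 1970.

[5] A. Doliwa, P. M. Santini, Multidimensional quadrilateral lattices are integrable, *Phys. Lett. A* 233 (1997) 365–372.

[6] M. Mañas, A. Doliwa, P. M. Santini, Darboux transformations for multidimensional quadrilateral lattices. I, *Phys. Lett. A* 232 (1997) 99–105.

[7] A. Doliwa, P. M. Santini, M. Mañas, Transformations of quadrilateral lattices, *J. Math. Phys.* 41 (2000) 944–990; arXiv:solv-int/9712017.

[8] B. G. Konopelchenko, W. K. Schief, Three-dimensional integrable lattices in Euclidean spaces: conjugacy and orthogonality, *Proc. R. Soc. Lond. A* 454 (1998) 3075–3104.

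[9] A. I. Bobenko, Yu. B. Suris, *Discrete Differential Geometry: Integrable Structure*, AMS, Providence, 2008.

[10] A. Doliwa, Geometric algebra and quadrilateral lattices, arXiv:0801.0512.

[11] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Integrable discrete nets in Grassmannians, arXiv:0812.5102.

[12] A. I. Bobenko, W. K. Schief, Discrete line complexes and integrable evolution of minors, arXiv:1410.5794.

[13] A. Izosimov, P. Pylyavskyy, The dimer model and dynamical incidence geometry, arXiv:2512.15499.

[14] A. I. Bobenko, A. Y. Fairley, Circular nets with spherical parameter lines and terminating Laplace sequences, arXiv:2312.04341.

[15] N. C. Affolter, A. Y. Fairley, Discrete Kœnigs nets and finite Laplace sequences, arXiv:2508.02851.

[16] D. I. Bernstein, G. Blekherman, R. Sinn, Typical and generic ranks in matrix completion, arXiv:1802.09513.

[17] A. Schofield, General representations of quivers, *Proc. London Math. Soc.* 65 (1992) 46–64.

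[18] G. Ottaviani, R. R. Thomas, When is one pinhole camera image equal to some other pinhole camera image?, arXiv:2603.14172.

[19] S. Lang, Hilbert's Nullstellensatz in infinite-dimensional space, *Proc. Amer. Math. Soc.* 3 (1952) 407–410.
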